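# The holonomy of the fundamental monopole of a quaternionic manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pantilie proved that a quaternionic manifold is flat if and only if it has a flat fundamental monopole. We determine all Lie algebras that occur as the holonomy of a fundamental monopole, in every dimension and without assuming irreducibility or reductivity. They are the algebras generated by the periods of one rank-one matrix-valued differential on a projective curve, which may be singular or non-reduced. In particular, we find exactly which holonomy reductions force the monopole to be flat. We also obtain the classification for the canonical monopoles of real quaternionic manifolds.

## 1. Introduction

Except in Theorem D and Section 7, we work in the holomorphic category. Manifolds are connected.

A *quaternionic manifold* $M$ of dimension $2n$, $n\ge1$, parametrises a locally complete family of embedded spheres $t_y\subset Z$ with normal bundle $\mathcal O(1)^n$. Let $\mathcal L$ be a line bundle on $Z$ of non-zero degree on these spheres, and put $\mathscr TZ=T(\mathcal L\setminus0)/\mathbb C^*$. Near a sphere, $\mathcal L$ is a power of a line bundle $L$ of degree one, and
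$$W=L^{-1}\otimes\mathscr TZ$$
is trivial on every $t_y$. The Ward transform of $W$ is a connection of rank $n+2$, called the *fundamental monopole* [P]. We call it *canonical* if $\mathcal L=K_Z^{-1}$.

Its holonomy algebra is a complex Lie subalgebra of $\mathfrak{gl}(V)$, $V=\mathbb C^{n+2}$, defined up to conjugacy. By analyticity it equals the infinitesimal holonomy algebra, so it can be computed near any point [KN, II.10].

### Previous results

The result we improve is the following.

**Theorem** (Pantilie [P, Theorem 3.1]; compare [S], [BE]). *Some fundamental monopole of $M$ is flat if and only if a covering space of $M$ has a twistorial local diffeomorphism to $\mathrm{Gr}_2(n+2)$.*

This treats holonomy zero. The following was known about other holonomy algebras.

* Symplectic reductions correspond to quaternionic-Kähler metrics on an open subset [L], [BE], [P, Theorem 3.3]. See [Mo] for recent work on such metrics. The geometry implied by a given holonomy reduction of a Cartan connection is described in [CGH].
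* The pull-back of the monopole gives the Obata connection of a hypercomplex bundle over $M$ [P, proof of Theorem 3.2]. Irreducible holonomies of torsion-free connections are classified in [MS]. Armstrong [A1] determined those that occur for Ricci-flat cones, including $\mathfrak{sl}(k+1,\mathbb H)$ and $\mathfrak{sp}(p,q)$.
* Real dimension four falls under Armstrong's classification of conformal holonomy in definite signature [A2].

I know of no earlier classification in general dimension that includes reducible holonomy.

### New results

Let $S=\operatorname{Sym}V$ be the coordinate ring of the space $\mathbb P(V^*)$ of lines in $V^*$. Identify $\mathfrak{gl}(V)^*$ with $V\otimes V^*$ by $\langle v\otimes\alpha,B\rangle=\alpha(Bv)$.

**Definition.** Let $\Gamma\subset\mathbb P(V^*)$ be a complete intersection curve, possibly singular, reducible or non-reduced, with dualising sheaf $\omega_\Gamma$. For $w\in V\otimes H^0(\omega_\Gamma(-1))$, define
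$$\mu_w:V\otimes V^*\to H^0(\omega_\Gamma),\qquad v\otimes\alpha\mapsto v\cdot\alpha(w).$$
The subspace $(\ker\mu_w)^\perp\subset\mathfrak{gl}(V)$ is called a *period space*.

For smooth $\Gamma$, this is the span of the periods of the holomorphic $1$-form $w\otimes\zeta$, where $\zeta$ is the tautological section of $V^*\otimes\mathcal O(1)$. The values of this form are matrices of rank at most one. In general, if $\Gamma$ is cut out by $f_1,\dots,f_n$, then $\omega_\Gamma=\mathcal O_\Gamma(a)$ with $a=\sum\deg f_i-n-2$. Thus $\mu_w$ is simply multiplication in $S/(f_1,\dots,f_n)$.

**Theorem A.** *A Lie subalgebra $\mathfrak g\subset\mathfrak{gl}(V)$ is the holonomy algebra of a fundamental monopole of a $2n$-dimensional quaternionic manifold if and only if it is generated, as a Lie algebra, by one period space. If moreover $\mathfrak g\subset\mathfrak{sl}(V)$, the monopole can be taken canonical.*

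The realising manifolds are local; no compactness is claimed.

The next theorem gives the optimal weakening of the hypothesis that the monopole is flat. Put
$$\Xi(\mathfrak g)=\{[\alpha]\in\mathbb P(V^*): v\otimes\alpha\in\mathfrak g\text{ for some }v\ne0\}.$$

**Theorem B.** *Let $\mathfrak g\subset\mathfrak{gl}(V)$ be a Lie subalgebra.*

1. *Suppose $\mathfrak g$ contains no non-zero period space. Then every fundamental monopole with holonomy algebra in $\mathfrak g$ is flat. Hence $M$ has such a monopole if and only if a covering space of $M$ has a twistorial local diffeomorphism to $\mathrm{Gr}_2(n+2)$.*
2. *Otherwise, some non-flat fundamental monopole has holonomy algebra in $\mathfrak g$. If $\mathfrak g\subset\mathfrak{sl}(V)$, the manifold can be taken not locally isomorphic to $\mathrm{Gr}_2(n+2)$.*
3. *Case 1 holds if $\Xi(\mathfrak g)$ is finite. It also holds if $\dim\mathfrak g\le2$, and this bound is sharp. Case 2 holds if $\dim\Xi(\mathfrak g)\ge2$. Both cases occur with $\Xi(\mathfrak g)$ a smooth curve.*

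For example, in Pantilie's theorem it suffices that the monopole be projectively flat, or preserve a non-degenerate quadratic form up to scale, or split into parallel line bundles.

**Theorem C.** *A completely reducible $\mathfrak g\subset\mathfrak{gl}(V)$ occurs in Theorem A if and only if $V=U_0\oplus U_1\oplus\dots\oplus U_r$ and $\mathfrak g=\mathfrak g_1\oplus\dots\oplus\mathfrak g_r$, where for $i\ge1$ we have $\dim U_i\ge3$ and $\mathfrak g_i$ is $\mathfrak{gl}(U_i)$, $\mathfrak{sl}(U_i)$ or $\mathfrak{sp}(U_i)$.*

Without complete reducibility, moduli of curves appear (Example 6.1).

**Theorem D.** *Let $k\ge1$. A real subalgebra $\mathfrak h\subset\mathfrak{sl}(k+1,\mathbb H)$ is the holonomy algebra of the canonical monopole of a real quaternionic manifold of dimension $4k$ (anti-self-dual if $k=1$) if and only if $\mathfrak h\otimes\mathbb C$ is generated by one period space.*

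The proof has two parts. First we put the gluing map of $L^{-1}\setminus0$ in a normal form from which the holonomy can be read exactly. Gluing twistor spaces goes back to Penrose [Pe]. For surfaces $Z$, without the line bundle, related normal forms are due to Hurtubise–Kamran and Mishustin; see [FL]. Then we use commutative algebra to compare the normal form with period spaces. The symbol module and characteristic variety used there are standard tools from the theory of linear differential equations.

## 2. Polar series

A *marking* of $V$ consists of a basis $e_1,e_2$ of a plane $\Pi$ and a complement $F$ to $\Pi$. Write points of $V$ as $x_1e_1+x_2e_2+u$ with $u\in F$. Put
$$\Pi^\times=\{u=0,\ x_1x_2\ne0\},\qquad R=\mathbb C[e_1,e_2]\subset S.$$
The ring $S$ acts on functions on $V$ by constant coefficient differential operators. The space $(x_1x_2)^{-1}\mathbb C[x_1^{-1},x_2^{-1}]$ is the free $R$-module generated by $(x_1x_2)^{-1}$.

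Let $\mathcal P$ be the space of formal power series in $u$ with coefficients in this module. It is closed under products and derivatives, is torsion-free over $R$, and contains no non-zero constant. *Convergent* will mean convergent near $\Pi^\times$.

A *polar field* is an element $\xi\in V\otimes\mathcal P$ that is homogeneous of total degree one. Its monomials are
$$x_1^{-i}x_2^{-j}u^I,\qquad i,j\ge1,\quad |I|=i+j+1.\tag{2.1}$$
Let $T(\xi)\subset\mathfrak{gl}(V)$ be the span of all coefficients of the Jacobian $D\xi$.

A *polar map* is the identity plus a polar field. By Taylor's formula and induction on the order in $u$, polar maps form a group, and the time-one flow $\exp$ is a bijection from polar fields to polar maps. If $\xi$ converges then so does $\exp\xi$, since $\xi$ vanishes on $\Pi^\times$.

**Lemma 2.1.** *Let $\xi$ be a polar field, $\phi=\exp\xi$, and $\mathfrak k\subset\mathfrak{gl}(V)$ a Lie subalgebra. Then $T(\xi)\subset\mathfrak k$ if and only if the matrix series $\log D\phi$ has coefficients in $\mathfrak k$.*

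*Proof.* Put $\phi^s=\exp(s\xi)$ and $\Lambda_s=\log D\phi^s$. The coefficients of $\Lambda_s$ are polynomials in $s$, and
$$\dot\Lambda_s=\frac{\operatorname{ad}\Lambda_s}{e^{\operatorname{ad}\Lambda_s}-1}\,(D\xi\circ\phi^s),\qquad\Lambda_0=0.$$
If $T(\xi)\subset\mathfrak k$, induction on the order in $u$ shows that $\Lambda_s$ is $\mathfrak k$-valued.

Conversely, let $\Lambda_1$ be $\mathfrak k$-valued. By the chain rule and the Baker–Campbell–Hausdorff formula, so is $\Lambda_s$ for every positive integer $s$, and hence for every $s$. Finally $\dot\Lambda_0=D\xi$. ∎

**Lemma 2.2.** *If $f$ is a non-zero component of a polar field, the derivatives $\partial_vf$, $v\in V$, span a space of dimension at least three.*

*Proof.* Let $f_k$ be the term of lowest order in $u$; then $k\ge3$. For some $v\in F$, the series $\partial_vf$ has order $k-1$. The leading terms $\partial_{e_1}f_k$ and $\partial_{e_2}f_k$ have order $k$, and they are independent because $\mathcal P$ is torsion-free over $R$. ∎

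## 3. A normal form and a formula for the holonomy

Fix $o\in M$ and work near $t_o$. Let $X=L^{-1}\setminus0$. The preimage of $t_y$ in $X$ is $\Pi_y\setminus0$, where $\Pi_y=H^0(t_y,L)^*$ has dimension two.

Sections of $W$ are vector fields on $X$ homogeneous of degree $-1$. The fibre of the monopole at $y$ is $V_y=H^0(t_y,W)$. For $q\in\Pi_y\setminus0$, evaluation is an isomorphism
$$\varepsilon_{y,q}:V_y\to T_qX.$$
The constant vector fields on $\Pi_y$ give an inclusion $\Pi_y\subset V_y$.

Let $M_q=\{y:q\in\Pi_y\}$. This is an $n$-dimensional submanifold, whose tangent vectors are the normal fields vanishing at the image of $q$ in $Z$. So $T_yM=T_yM_q\oplus T_yM_{q'}$ for any basis $q,q'$ of $\Pi_y$. By the definition of the Ward transform, parallel transport within $M_q$ from $y$ to $y'$ is
$$\varepsilon_{y',q}^{-1}\,\varepsilon_{y,q}.\tag{3.1}$$

Put $V=V_o$ and choose a marking with $\Pi=\Pi_o$. Write $p_i$ for $e_i$ regarded as a point of $X$. For $y\in M_{p_1}$ near $o$, let $\tau_y:V_y\to V$ be parallel transport within $M_{p_1}$. Then $\tau_yp_1=e_1$, because $\varepsilon_{y,p_1}p_1$ is the value of the Euler field at $p_1$.

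**Lemma 3.1.** *The formula $\chi_1(q)=\tau_yq$, for $y\in M_{p_1}$ near $o$ and $q\in\Pi_y$, defines a germ of $\mathbb C^*$-equivariant biholomorphism from $X$ to $V$ along $\Pi\setminus\mathbb Ce_1$. It is the identity on this set, and*
$$d_q\chi_1=\tau_y\,\varepsilon_{y,q}^{-1}.\tag{3.2}$$

*Proof.* The pairs $(y,q)$ with $y\in M_{p_1}$ and $q\in\Pi_y\setminus\mathbb Cp_1$ form a manifold of dimension $n+2=\dim X$. A path $(y_s,q_s)$ through $(y,q)$ gives equivariant maps
$$f_s:\mathbb C^2\setminus0\to X,\qquad f_s(a,b)=ap_1+bq_s\in\Pi_{y_s}.$$
The variation $\dot f$ is a section of $\mathscr TZ|_{t_y}=L\otimes V_y$ that vanishes at $b=0$. Hence $\dot f(a,b)=b\,\varepsilon_{y,f_0(a,b)}v$ for some $v\in V_y$. In particular $\dot q=\varepsilon_{y,q}v$.

If $\dot q=0$, then $v=0$, so $\dot f=0$ and $\dot y=0$. Thus $(y,q)\mapsto q$ is a local biholomorphism. It embeds the slice $y=o$, so it is biholomorphic near that slice, and $\chi_1$ is well defined.

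Finally, $\varepsilon_{y_s,p_1}q_s=\partial_bf_s(1,0)$ has $s$-derivative $\varepsilon_{y,p_1}v$. So $\tau_{y_s}q_s$ has derivative $\tau_yv$. This proves (3.2) and the lemma. ∎

For small $u\in F$, the point $q(u)=\chi_1^{-1}(e_2+u)$ lies in $\Pi_{y(u)}$ for a unique $y(u)\in M_{p_1}$ near $o$, and
$$\tau_{y(u)}\big(x_1p_1+x_2q(u)\big)=x_1e_1+x_2(e_2+u).\tag{3.3}$$
Define $\chi_2$ in the same way using $p_2$. Put $\phi=\chi_2\circ\chi_1^{-1}$, a germ along $\Pi^\times$.

**Theorem 3.2.**

* (a) *$\phi$ is a convergent polar map.*
* (b) *Every convergent polar map arises in this way.*
* (c) *If $\phi=\exp\xi$, the holonomy algebra $\mathfrak{hol}_o$ is generated by $T(\xi)$.*

*Proof.* (a) By (3.2), $\phi$ agrees with the identity to first order along $\Pi^\times$. Write $\phi-\mathrm{id}=\sum_{k\ge2}\phi_k(x,u)$, where $\phi_k$ has degree $k$ in $u$ and degree $1-k$ in $x$. By (3.3),
$$\chi_2\big(x_1p_1+x_2q(u)\big)=x_1e_1+x_2(e_2+u)+\sum_kx_2^k\phi_k(x,u).\tag{3.4}$$
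The left side is holomorphic near $\{x_1\neq0,\ u=0\}$, including at $x_2=0$. At $x_2=0$ its value is $x_1e_1$. By (3.2) for $\chi_2$, its $x_2$-derivative there is
$$\varepsilon_{o,x_1p_1}^{-1}\,\varepsilon_{y(u),x_1p_1}\,q(u)=\tau_{y(u)}q(u)=e_2+u.$$
So $x_2^{k-2}\phi_k$ is holomorphic on $\{x_1\ne0\}$. It has degree $-1$ in $x$, so its Laurent expansion contains only negative powers of $x_1$.

By symmetry, $\phi^{-1}-\mathrm{id}$ contains only negative powers of $x_2$. The same then holds for $\phi-\mathrm{id}=-(\phi^{-1}-\mathrm{id})\circ\phi$, by Taylor's formula and induction on $k$. By homogeneity, only the monomials (2.1) remain.

(b) Take thin conical neighbourhoods in $V$ of the subsets $\{|x_1|<2|x_2|\}$ and $\{|x_2|<2|x_1|\}$ of $\Pi$. Glue the first to the second by the given map $\phi$. After shrinking, we obtain a $\mathbb C^*$-bundle $X=L^{-1}\setminus0$ over a manifold $Z$ containing $t_o=\mathbb P(\Pi)$.

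Since $\phi=\mathrm{id}+O(|u|^3)$, the normal bundle of $t_o$ is $\mathcal O(1)^n$, the bundle $L$ has degree one, and both charts give the same identification $V_o=V$. Kodaira's theorem [K] provides $M$.

For small $u$, consider the map $f(x_1,x_2)=x_1e_1+x_2(e_2+u)$ into the first chart. In the second chart it is given by the right side of (3.4). By (2.1), every monomial in that sum is divisible by $x_2^2$. So $f$ extends over $|x_2|<2|x_1|$, and for small $u$ it stays in the chart by the maximum principle.

Thus $f$ parametrises the cone over a sphere $t_y$ near $t_o$. It does so linearly, since it is equivariant. Also $f(1,0)=p_1$, and $\partial_{x_2}f(1,0)=e_2+u$ in the second chart. Hence $\tau_yf(0,1)=e_2+u$, which shows that $\chi_1$ is the first gluing chart. The same argument for the polar map $\phi^{-1}$ identifies $\chi_2$ with the second.

(c) Let $q$ be near a point $q_0\in\Pi^\times$. It lies in $\Pi_{y_1}\cap\Pi_{y_2}$, with $y_i\in M_{p_i}$ near $o$. The incidence projection to $Z$ is a submersion, so $y_1$ and $y_2$ are joined by a short path in $M_q$.

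By (3.1) and (3.2), $D\phi(\chi_1(q))$ is the holonomy around a triangle $o,y_1,y_2$ with sides in $M_{p_1}$, $M_q$, $M_{p_2}$. These loops can be chosen to depend smoothly on $q$ and to be constant for $q=q_0$. So $\log D\phi$ is $\mathfrak{hol}_o$-valued near $q_0$. Lemma 2.1 gives $T(\xi)\subset\mathfrak{hol}_o$.

Conversely, let $\mathfrak k$ be generated by $T(\xi)$, and let $K\subset\mathrm{GL}(V)$ be the corresponding connected group. The differentials $d\chi_1,d\chi_2$ trivialise $W$ on two open sets covering $t_o$. By Lemma 2.1, the transition function is $K$-valued near $t_o$, and it equals $1$ on $t_o$. So $W$ reduces to a $K$-bundle that is trivial on $t_o$.

Since $H^1(\mathbb P^1,\mathcal O)\otimes\mathfrak k=0$, this trivialisation extends to trivialisations on the nearby spheres, depending holomorphically on the sphere. We obtain a frame of the bundle $(V_y)$, standard at $o$, in which the maps (3.1) lie in $K$. The connection form is therefore $\mathfrak k$-valued on each $T_yM_q$. These spaces span $T_yM$, so $\mathfrak{hol}_o\subset\mathfrak k$. ∎

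We shall need to put $\Pi$ in general position.

**Lemma 3.3.** *Identify $V_y$ with $V$ by radial parallel transport in a coordinate ball centred at $o$. Then $\mathfrak{hol}_y=\mathfrak{hol}_o$, and the planes $\Pi_y$ fill a neighbourhood of $\Pi$ in $\mathrm{Gr}_2(V)$.*

*Proof.* Parallel transport identifies holonomy algebras. The differential at $o$ of $y\mapsto\Pi_y$ can be computed by parallel transport along any curves through $o$. By (3.3), its image contains all elements of $\operatorname{Hom}(\Pi,V/\Pi)$ that kill $e_1$. By symmetry it contains those that kill $e_2$. So it is surjective. ∎

## 4. Polar fields and period spaces

Dimensions of rings, modules and primes are Krull dimensions. A *curve ring* is a graded complete intersection quotient $A$ of $S$ of dimension two. Its canonical module is $\omega_A=\bigoplus_jH^0(\omega_\Gamma(j))\cong A(a)$. We use these standard facts [BH, Chapters 1–3].

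* **(F1)** Every homogeneous ideal $I$ with $\dim S/I\le2$ contains the ideal of a curve ring.
* **(F2)** Every non-zero submodule of $\omega_A$ has dimension two. If a curve ring $A'$ surjects onto $A$, then $\omega_A\cong\operatorname{Hom}_{A'}(A,\omega_{A'})\subset\omega_{A'}$.
* **(F3)** For $\Pi$ in a non-empty Zariski open set, $A$ is finite over $R$. Whenever it is finite, it is free, and $\operatorname{Hom}_R(A,R)\cong\omega_A(2)$.

**Proposition 4.1.** *Let $T$ be a period space whose curve ring $A$ is finite over $R$. Then $T=T(\xi)$ for a convergent polar field $\xi$.*

*Proof.* By (F3), each $m\in\omega_A$ is an $R$-linear map $\hat m:A\to R$. Regard $u\in F$ as an element of $S_1$, and put
$$\Phi(m)=\sum_{k\ge0}\frac1{k!}\,\hat m(u^k)\cdot\frac1{x_1x_2}\ \in\mathcal P.$$
Termwise differentiation shows that $\Phi$ is $S$-linear. It is injective because the powers $u^k$, $u\in F$, generate $A$ over $R$.

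Let $w$ define $T$, and put $\xi=(\mathrm{id}_V\otimes\Phi)(w)$. A component $m$ of $w$ has degree $-1$, so $\hat m(u^k)\in R_{k-3}$. Hence $\xi$ is a polar field. For $\lambda\in\mathfrak{gl}(V)^*$ we have $\lambda(D\xi)=\Phi(\mu_w\lambda)$. Therefore $T(\xi)=T$.

In an $R$-basis of $A$, multiplication by $u$ is a matrix over $R$ depending linearly on $u$. So the absolute values of the coefficients of $\hat m(u^k)$ have sum at most $C^{k+1}|u|^k$, for a constant $C$. For $|x_1|,|x_2|\ge r$,
$$\big|\partial_{x_1}^i\partial_{x_2}^j(x_1x_2)^{-1}\big|\le(i+j)!\,r^{-i-j-2}.$$
The series thus converges there for $|u|<r/C$. ∎

Now fix a linear subspace $\mathfrak g\subset\mathfrak{gl}(V)$, and consider the graded module
$$E=(S\otimes V^*)/S\mathfrak g^\perp,\qquad E_0=V^*,\quad E_1=\mathfrak g^*.$$
A *curve map* is a degree-preserving $S$-linear map $\theta:E\to\omega_A(-1)$, for some curve ring $A$. The following statements are immediate from the presentation of $E$.

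* The period spaces contained in $\mathfrak g$ are exactly the annihilators in $\mathfrak g$ of the spaces $E_1\cap\ker\theta$, for curve maps $\theta$.
* A polar field $\xi$ with $T(\xi)\subset\mathfrak g$ defines an $S$-linear map $E\to\mathcal P$, $m\mapsto m\xi$, with $\lambda\xi=\lambda(D\xi)$ for $\lambda\in E_1$.
* The $S$-linear maps from $E$ to the residue field at $\alpha\in V^*\setminus0$ correspond to the vectors $v$ with $v\otimes\alpha\in\mathfrak g$. On $E_1$, such a map is evaluation at $v\otimes\alpha$. In particular, the projective support of $E$ is $\Xi(\mathfrak g)$.

Let $N\subset E$ be the largest submodule of dimension at most two. It is graded.

**Lemma 4.2.** *For every curve map $\theta_0:E\to\omega_A(-1)$ there is a curve map $\theta$ with $E_1\cap\ker\theta\subset N\cap\ker\theta_0$.*

*Proof.* Given $\lambda\in E_1\setminus N$, we construct $\theta$ with $\ker\theta\subset\ker\theta_0$ and $\theta\lambda\ne0$. The lemma follows by iteration, as $E_1$ is finite-dimensional.

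Choose a homogeneous prime $\mathfrak p\supset\operatorname{Ann}\lambda$ of dimension three. By Krull's intersection theorem, $\lambda$ is non-zero in $(E/\mathfrak p^kE)_{\mathfrak p}$ for some $k$. Let $B$ be the quotient of $S$ by a regular sequence of $n-1$ forms in $\mathfrak p^k$.

The ring $B_{\mathfrak p}$ is Artinian Gorenstein, so every finite module over it embeds in a free module. Since Hom commutes with localisation, there is an $S$-linear map $\gamma:E\to B$ with $\gamma\lambda\ne0$. We may take $\gamma$ homogeneous, say with $\gamma\lambda\in B_j$.

Let $f$ be a sufficiently high power of a general linear form, and put $A'=B/(f)$. This is a curve ring with no minimal prime in common with $A$. The image of $\gamma\lambda$ in $A'$ is non-zero, and $\omega_{A'}\cong A'(a')$ with $a'\ge j$. If $h$ is a linear non-zero-divisor on $A'$, then $\theta'=h^{a'-j}\gamma$ is a curve map with $\theta'\lambda\ne0$.

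By (F1), some curve ring $A''$ surjects onto both $A$ and $A'$. By (F2), $\omega_A$ and $\omega_{A'}$ embed in $\omega_{A''}$. Their intersection has dimension less than two, so it is zero. Take $\theta=\theta_0+\theta'$. ∎

To treat $N$, we use the right exact local cohomology functor
$$\mathcal H(Q)=H^2_{(e_1,e_2)}(Q)=\operatorname{coker}\big(Q[e_1^{-1}]\oplus Q[e_2^{-1}]\to Q[(e_1e_2)^{-1}]\big).$$

**Lemma 4.3.** *There are a curve ring $A$, a graded quotient $Q$ of $E$ that is an $A$-module, and a set $\Omega\subset V\times V$, dense in the usual topology, with the following property. For $(e_1,e_2)\in\Omega$, the ring $A$ is finite over $R$ and*
$$\ker\big(\mathcal H(N)\to\mathcal H(Q)\big)=\ker\big(\mathcal H(N)\to\mathcal H(E)\big).$$

*Proof.* We construct successive quotients $E^i$, starting with $E^0=E$. Suppose $\dim E^i\ge3$. Let $N^i$ be its largest submodule of dimension at most two, and let $\bar E^i=E^i/N^i$. All associated primes of $\bar E^i$ have dimension at least three.

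Let $\mathfrak m=S_{>0}$. By local duality, $H^2_{\mathfrak m}(\bar E^i)$ has the same annihilator as $\operatorname{Ext}^n_S(\bar E^i,S)$, which has dimension at most two. Prime avoidance therefore gives a form $g_i$ of positive degree that kills $N^i$ and $H^2_{\mathfrak m}(\bar E^i)$ and is a non-zero-divisor on $\bar E^i$. Put
$$E^{i+1}=E^i/g_i^2E^i.$$
The dimension drops at each step, so we reach a module $Q$ of dimension at most two. Choose $A$ by (F1).

Let $\Omega$ consist of the pairs $(e_1,e_2)$ that are a system of parameters for $A$ and make each sequence $g_i,e_1,e_2$ filter-regular on $\bar E^i$. The latter means that each term avoids the associated primes, other than $\mathfrak m$, of the quotient by the preceding terms. These conditions exclude finitely many proper subspaces for $e_1$, and then finitely many for $e_2$. So $\Omega$ is dense.

Fix such a pair and an index $i$. Write $g=g_i$, $\bar E=\bar E^i$ and $I=(g,e_1,e_2)$. By filter-regularity, $H^q_I(\bar E)$ is supported at $\mathfrak m$ for $q\le2$. The spectral sequence $H^p_{\mathfrak m}H^q_I\Rightarrow H^{p+q}_{\mathfrak m}$ then gives $H^2_I(\bar E)\cong H^2_{\mathfrak m}(\bar E)$, as in [NS]. The Čech complex gives an exact sequence
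$$H^2_I(\bar E)\to\mathcal H(\bar E)\to\mathcal H(\bar E)[g^{-1}].$$
So every element of $\mathcal H(\bar E)$ killed by a power of $g$ is killed by $g$.

Suppose $c\in\mathcal H(E^i)$ comes from $\mathcal H(N^i)$ and vanishes in $\mathcal H(E^{i+1})$. By right exactness, $c=g^2c'$ for some $c'\in\mathcal H(E^i)$. The image of $c'$ in $\mathcal H(\bar E)$ is killed by $g^2$, hence by $g$. So $gc'$ comes from $\mathcal H(N^i)$, which $g$ kills. Thus $c=0$.

Since $N$ maps into every $N^i$, descending induction on $i$ proves the lemma. ∎

**Proposition 4.4.** *Take a marking with $(e_1,e_2)\in\Omega$. For every polar field $\xi$ with $T(\xi)\subset\mathfrak g$, convergent or not, there is a period space $T$ with $T(\xi)\subset T\subset\mathfrak g$.*

*Proof.* Define $\beta:E\to R$ by
$$(m\xi)|_{u=0}=\beta(m)\cdot(x_1x_2)^{-1}.$$
This map is $R$-linear of degree $-3$. For $\lambda\in E_1$, Taylor's formula shows that $\lambda(D\xi)=0$ if and only if $\beta(S\lambda)=0$.

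For any graded $R$-module $G$, the $R$-linear maps $G\to R$ of degree $-3$ correspond naturally to the linear functionals $\ell$ on $\mathcal H(G)_1$. In one direction, apply $\mathcal H$ and use $\mathcal H(R)_{-2}=\mathbb C$. In the other, send a homogeneous $m\in G$ to
$$\sum_{\substack{i,j\ge0\\ i+j=\deg m-3}}\ell\Big[\frac{m}{e_1^{i+1}e_2^{j+1}}\Big]\,e_1^ie_2^j .$$

Pull back the functional corresponding to $\beta$ to $\mathcal H(N)_1$. By Lemma 4.3, it factors through the image of $\mathcal H(N)_1$ in $\mathcal H(Q)_1$. Extend it linearly to $\mathcal H(Q)_1$. We obtain $\beta':Q\to R$ of degree $-3$ whose pull-back to $N$ agrees with $\beta$.

By (F3), the formula $\theta_0(m)(b)=\beta'(b\bar m)$, where $b\in A$ and $\bar m$ is the image of $m$ in $Q$, defines a curve map. If $\lambda\in N_1\cap\ker\theta_0$, then $\beta(S\lambda)=0$, so $\lambda$ annihilates $T(\xi)$.

Choose $\theta$ as in Lemma 4.2. Then $E_1\cap\ker\theta$ annihilates $T(\xi)$. The period space of $\theta$ therefore contains $T(\xi)$. ∎

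## 5. Proof of Theorem A

Suppose $\mathfrak g$ is generated by a period space $T$. For a general marking, Proposition 4.1 gives a convergent polar field $\xi$ with $T(\xi)=T$. By Theorem 3.2(b) and (c), the map $\phi=\exp\xi$ defines a quaternionic manifold whose monopole has holonomy algebra $\mathfrak g$.

If $\mathfrak g\subset\mathfrak{sl}(V)$, then $\det D\phi=1$ by Lemma 2.1. So $\det W=L^{-n-2}\otimes K_Z^{-1}$ is trivial, and the monopole is canonical.

Conversely, let $\mathfrak g$ be a holonomy algebra, and let $\Omega$ be the dense set attached to it by Lemma 4.3. By Lemma 3.3, we can move the base point, keeping $\mathfrak g$ fixed, so that $\Pi$ has a basis in $\Omega$. By Theorem 3.2(a) and (c), $\mathfrak g$ is generated by $T(\xi)$ for a polar field $\xi$. Proposition 4.4 gives a period space $T$ with $T(\xi)\subset T\subset\mathfrak g$. So $T$ generates $\mathfrak g$. ∎

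## 6. Proofs of Theorems B and C

**Example 6.1.** Let $U=\mathbb C^m$, $m\ge3$, and $V=U\oplus U^*$. Let $Q_1,\dots,Q_{m-2}\in\operatorname{Sym}^2U$ cut out a smooth curve $\Gamma\subset\mathbb P(U^*)\subset\mathbb P(V^*)$. Its ring $A$ is a domain, and $\omega_A\cong A(m-4)$.

Let $\mathfrak g_\Gamma\subset\operatorname{Hom}(U,U^*)\subset\mathfrak{sl}(V)$ consist of the symmetric maps that pair to zero with all $Q_i$. It is an abelian Lie algebra, and $\Xi(\mathfrak g_\Gamma)=\Gamma$.

The presentation of $E$ gives $E=U^*\oplus A_{\ge1}(1)$, where the first summand is killed by $\mathfrak m$. By (F1) and (F2), any curve map kills that summand and may be taken to have values in $\omega_A(-1)$. Since $A$ has depth two, every homomorphism $A_{\ge1}\to A$ extends to $A$. So curve maps are multiplications by elements of $A_{m-6}$.

* For $m=3,4,5$, where $\Gamma$ has genus $0,1,5$, all curve maps vanish. Holonomy in $\mathfrak g_\Gamma$ forces flatness.
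* For $m\ge6$, non-zero curve maps exist and are injective on $E_1$. So $\mathfrak g_\Gamma$ is itself a period space, and hence a holonomy algebra.

The conjugacy class of $\mathfrak g_\Gamma$ determines $\Gamma$ up to projective equivalence. For each $m\ge6$ we thus obtain uncountably many non-conjugate holonomy algebras.

The word "one" in Theorem A is essential. For $m=6$, the abelian algebra $\mathfrak g_\Gamma\oplus\mathfrak g_\Gamma\subset\operatorname{Hom}(U,U^*\oplus U^*)$ is a sum of two period spaces. By the same computation, every period space in it has the form $\{(cB,c'B):B\in\mathfrak g_\Gamma\}$ for constants $c,c'$. So it is not a holonomy algebra.

**Proof of Theorem B.** Part 1 follows from Theorem A and Pantilie's theorem.

For part 2, apply Theorem A to the subalgebra generated by a non-zero period space in $\mathfrak g$. In the traceless case we obtain a non-flat canonical monopole. The canonical monopole of $\mathrm{Gr}_2(n+2)$ is flat, by the Euler sequence. So the manifold obtained is not locally isomorphic to the Grassmannian.

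We turn to part 3. If $\Xi(\mathfrak g)$ is finite, then $\dim E\le1$, and all curve maps vanish by (F2).

By Proposition 4.1 and Lemma 2.2, a non-zero period space has dimension at least three. For sharpness, take $\xi=u_1^3(x_1x_2)^{-1}v$, where $u_1$ is a linear coordinate on $F$ and $v\ne0$. Then $T(\xi)=v\otimes\langle dx_1,dx_2,du_1\rangle$ is a three-dimensional Lie algebra. It is a holonomy algebra by Theorem 3.2.

If $\dim\Xi(\mathfrak g)\ge2$, then $\dim E\ge3$. Since $E/SE_1$ has finite length, $E_1\not\subset N$. Lemma 4.2 with $\theta_0=0$ gives a non-zero period space in $\mathfrak g$. The last assertion is Example 6.1. ∎

**Proof of Theorem C.** Let $\mathfrak g$ be a completely reducible holonomy algebra, generated by $T(\xi)$. Decompose $V=\bigoplus U_i$ into irreducibles, and write $\xi=\sum\xi_i$ accordingly. Since $D\xi$ is block diagonal, $\partial_v\xi_i=0$ for $v\in U_j$, $j\ne i$.

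For $\lambda\in\mathfrak g^\perp$ we have $\sum_i\lambda(D\xi_i)=0$. Differentiating along $U_i$ shows that all derivatives of $\lambda(D\xi_i)$ vanish. As it lies in $\mathcal P$, it is zero. Hence $\mathfrak g=\bigoplus\mathfrak g_i$, where $\mathfrak g_i\subset\mathfrak{gl}(U_i)$ is generated by $T(\xi_i)$. Collect the summands with $\xi_i=0$ into $U_0$.

If $\xi_i\ne0$, then $\dim U_i\ge3$ by Lemma 2.2. Also $\mathfrak g_i$ contains a matrix of rank one. Otherwise its module $E$ would have finite length, and could not map non-trivially to the torsion-free $R$-module $\mathcal P$.

By Cartan's classification [GQS], an irreducible complex linear Lie algebra containing a matrix of rank one is $\mathfrak{gl}$, $\mathfrak{sl}$, $\mathfrak{sp}$ or $\mathbb C\oplus\mathfrak{sp}$. Suppose the last case occurs, with symplectic form $\sigma$. The Lie derivative of $\sigma$ along $\xi_i$ is $c\sigma$ for some $c\in\mathcal P$, so $dc\wedge\sigma=0$. As $\sigma$ has rank at least four, $dc=0$, and hence $c=0$. This gives $\mathfrak g_i\subset\mathfrak{sp}(U_i)$, a contradiction.

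Conversely, let $\mathfrak g$ be on the list. Lemma 4.2 with $\theta_0=0$ gives a period space $T\subset\mathfrak g$ containing the annihilator of $N_1$. So $T$ contains every $v\otimes\alpha\in\mathfrak g$ with $[\alpha]$ outside the projective support of $N$, a set of dimension at most one.

The rank-one elements of $\mathfrak g_i$ form an irreducible variety that spans $\mathfrak g_i$ and maps onto $\mathbb P(U_i^*)$. Since $\dim\mathbb P(U_i^*)\ge2$, a dense subset of them lies in $T$. Thus $T=\mathfrak g$, and Theorem A applies. ∎

## 7. Proof of Theorem D

Here $n=2k$. We use the inverse twistor construction ([AHS] for $k=1$, [PP] for $k\ge2$). It states that if $Z$ has a free antiholomorphic involution preserving a sphere with normal bundle $\mathcal O(1)^{2k}$, then the nearby invariant spheres form a real quaternionic manifold, whose twistor space is locally $Z$.

**Necessity.** For a real quaternionic manifold, the involution of $Z$ lifts to $K_Z$. Near a real sphere it therefore lifts antilinearly to the root $L$. The square of the lift is constant, and it is negative because $L$ has odd degree.

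After rescaling, the lift induces a parallel quaternionic structure $J$ on the canonical monopole over the real points. So the real holonomy algebra commutes with $J$. Its complex span is the complex holonomy algebra, since both are spanned by the iterated covariant derivatives of the curvature. Necessity now follows from Theorem A.

**Sufficiency.** Let $J$ be the quaternionic structure of $V=\mathbb H^{k+1}$, and suppose $\mathfrak g=\mathfrak h\otimes\mathbb C$ is generated by a period space. The $J$-invariant planes are Zariski dense in $\mathrm{Gr}_2(V)$. So Proposition 4.1 applies to a marking with $e_2=Je_1$ and $JF=F$. It gives a convergent polar field $\xi$ such that $T(\xi)$ generates $\mathfrak g$.

The field $\bar\xi=J\circ\xi\circ J^{-1}$ is also polar and convergent, and $T(\bar\xi)\subset\mathfrak g$. The pairs $(c,c')$ for which $T(c\xi+c'\bar\xi)$ generates $\mathfrak g$ form a non-empty Zariski open subset of $\mathbb C^2$. This subset contains a pair of the form $(c,-\bar c)$. Put
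$$\eta=c\xi-\bar c\,\bar\xi,\qquad\phi=\exp\eta.$$
Then $\bar\eta=-\eta$, so $J\phi J^{-1}=\phi^{-1}$.

Consequently $J$, acting so as to interchange the two charts of Theorem 3.2(b), respects the gluing. It induces an antiholomorphic involution near $t_o$. This involution is antipodal on $t_o$, hence free near $t_o$. We obtain a real quaternionic manifold.

As in Section 5, its monopole is canonical and has complex holonomy algebra $\mathfrak g$. The real holonomy algebra commutes with $J$, so it lies in $\mathfrak h$. It spans $\mathfrak g$ over $\mathbb C$, so it equals $\mathfrak h$. ∎

## References

[A1] S. Armstrong, *Projective holonomy II: cones and complete classifications*, arXiv:math/0602621.

[A2] S. Armstrong, *Definite signature conformal holonomy: a complete classification*, arXiv:math/0503388.

[AHS] M. Atiyah, N. Hitchin, I. Singer, *Self-duality in four-dimensional Riemannian geometry*, Proc. Roy. Soc. London A 362 (1978).

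[BE] T. Bailey, M. Eastwood, *Complex paraconformal manifolds: their differential geometry and twistor theory*, Forum Math. 3 (1991).

[BH] W. Bruns, J. Herzog, *Cohen–Macaulay Rings*, Cambridge University Press.

[CGH] A. Čap, A. R. Gover, M. Hammerl, *Holonomy reductions of Cartan geometries and curved orbit decompositions*, arXiv:1103.4497.

[FL] M. Falla Luza, F. Loray, *Projective structures, neighborhoods of rational curves and Painlevé equations*, arXiv:1707.07868.

[GQS] V. Guillemin, D. Quillen, S. Sternberg, *The classification of the irreducible complex algebras of infinite type*, J. Analyse Math. 18 (1967).

[K] K. Kodaira, *A theorem of completeness of characteristic systems for analytic families of compact submanifolds of complex manifolds*, Ann. of Math. 75 (1962).

[KN] S. Kobayashi, K. Nomizu, *Foundations of Differential Geometry I*, Interscience, 1963.

[L] C. LeBrun, *Quaternionic-Kähler manifolds and conformal geometry*, Math. Ann. 284 (1989).

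[Mo] T. Moy, *Conformally Einstein anti-self-dual spaces and their generalisations*, arXiv:2608.17847.

[MS] S. Merkulov, L. Schwachhöfer, *Classification of irreducible holonomies of torsion-free affine connections*, Ann. of Math. 150 (1999).

[NS] U. Nagel, P. Schenzel, *Cohomological annihilators and Castelnuovo–Mumford regularity*, Contemp. Math. 159 (1994).

[P] R. Pantilie, *On tame ρ-quaternionic manifolds*, arXiv:1901.05072.

[Pe] R. Penrose, *Nonlinear gravitons and curved twistor theory*, Gen. Relativity Gravitation 7 (1976).

[PP] H. Pedersen, Y. S. Poon, *Twistorial construction of quaternionic manifolds*, Proc. Sixth International Colloquium on Differential Geometry, Santiago de Compostela, 1989.

[S] S. Salamon, *Differential geometry of quaternionic manifolds*, Ann. Sci. École Norm. Sup. 19 (1986).
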